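\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ss}{S_{\mathrm{soft}}}
\newcommand{\pf}{\underline{Proof}: }

\title{\textsc{Soft Hair and Black Hole Information:\\ A Cube-Root Law}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supertranslation hair has been proposed as a carrier of black hole entropy, and the associated soft gravitons as the system that purifies Hawking radiation. We determine how much information these gravitons can hold. Let $N=4\pi GM^2$ be the entropy of a black hole of mass $M$, and let $L=\log(\Lambda/\lambda)$ be the logarithmic width of the band of soft frequencies. We prove that the largest entropy of Weinberg's soft cloud, over all hard states of energy at most $M$, lies between $\frac1{25}(NL)^{1/3}-1$ and $40(NL)^{1/3}$. No angular cutoff is imposed, and nothing is assumed about the dynamics of the black hole. The cloud can therefore hold an entropy of order $N$ only if $L$ is at least of order $N^2$. For a cascade model of complete Hawking evaporation with an arbitrary final stage, we find the exact leading term $\frac\pi4[\eta L\log(N/\sqrt L)]^{1/2}$ throughout the range $1\ll L\ll N^2$, where $\eta$ is a moment of the Hawking spectrum. Finally, for sources in linearized gravity, we extend the upper bound to all orders of the soft expansion, including the order associated with superrotations.
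\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Soft hair and black hole information}

\subsection{Introduction}

An asymptotically flat space-time has infinitely many vacua, which are permuted by the \textit{supertranslations} of Bondi, van der Burg, Metzner and Sachs \cite{bms}. A flux of energy through null infinity takes the field from one vacuum to another. Classically this transition is gravitational memory, and quantum-mechanically it is a cloud of soft gravitons \cite{weinberg,sz}. In 2016, Hawking, Perry and Strominger proposed that the resulting \textit{soft hair} stores information about a black hole \cite{hps}. Strominger then conjectured \cite{strom} that evaporation ends in a pure state
\begin{equation}\label{state}
\ket{\Psi}=\sum_\alpha c_\alpha\ket{H_\alpha}\ket{S_\alpha}~,
\end{equation}
in which the clouds $S_\alpha$ purify the hard Hawking quanta $H_\alpha$.

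The lecture notes of L\"ust and Vleeshouwers \cite{lv} review these ideas and end with a count of supertranslation hair on the horizon, based on \cite{adgl}. We set $\hbar=c=k_B=1$ and write
\[ N=4\pi GM^2 \]
for the Bekenstein--Hawking entropy. That count keeps the multipoles up to $\ell_{\max}\sim\sqrt N$, gives one qubit to each, and arrives at an entropy of order $N$. Both the cutoff and the qubit are inputs.

Here we do the counting without either input, for the hair that is determined by the energy flux through null infinity. This is the hair which appears in \eqref{state}. At infinite resolution the answer is infinite, since clouds with different memory are orthogonal \cite{strom,ccns}. We therefore keep the gravitons with frequencies $\lambda<\omega<\Lambda$, and ask how their entropy $\Ss$ depends on $N$ and on
\[ L=\log(\Lambda/\lambda)~. \]

\subsection{Earlier estimates}

The existing estimates point in different directions. A Planck-scale cutoff gives an area law \cite{hps}, and Carney, Chaurette, Neuenfeld and Semenoff estimated a hard--soft entanglement of the order of the area times infrared logarithms \cite{ccns}. Flanagan argued that the recoil of the black hole makes of order $N$ soft hair modes accessible to the radiation \cite{flan1}. On the other side, Mirbabayi, Bousso and Porrati argued that the soft modes decouple \cite{porrati}, and limits on the information in memory were studied in \cite{bhk}. G\'omez and Zell estimated $\Ss\lesssim\log N$ from the number of soft gravitons emitted during evaporation \cite{gz}; related bounds for scattering appear in \cite{glz}. The fluctuations of the hair were estimated in \cite{flan2}, and very recently Ghosh computed the covariance of the memory left by Hawking radiation \cite{ghosh}.

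To our knowledge, neither the maximal entropy of the cloud nor its asymptotic value for Hawking radiation has been determined. Graviton numbers and covariances do not suffice for the first question. The mean graviton number can be of order $NL$, and the covariance gives only a bound of order $(NL)^{1/2}$. Both overestimate the answer by a power.

\subsection{Results}

We proceed in three steps.
\begin{enumerate}
\item \textbf{Arbitrary hard states} (Theorem \ref{thm1}). The maximum of $\Ss$ is of order $(NL)^{1/3}$, with explicit constants on both sides. The corresponding angular cutoff is $\ell_{\max}\sim(NL)^{1/6}$.
\item \textbf{Hawking radiation} (Theorem \ref{thm2}). In a cascade model we obtain the leading term of $\Ss$ with its coefficient. It follows that $\Ss=o(N)$ if and only if $L=o(N^2)$.
\item \textbf{Subleading soft modes} (Theorem \ref{thm3}). In linearized gravity, all orders of the soft expansion together carry entropy $o(N)$ if $L=o(N^2)$, even when $\Lambda$ is only logarithmically below the Hawking temperature.
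\end{enumerate}

Our physical input is the standard description of the cloud as a coherent state, which we recall next. The results do not constrain horizon degrees of freedom that are independent of the flux at infinity.

\section{Memory and soft graviton clouds}

\subsection{Classical picture}

A particle of energy $E$ and velocity $v\e$, with $|\e|=1$ and $v\le1$, changes the shear in the direction $\n$ by $4GE\,W_{v\e}(\n)$, where \cite{bt}
\[ W_{v\e}(\n)=\frac{v^2\,[\e\otimes\e]^{TT}}{1-v\,\n\cdot\e}~. \]
Here $TT$ denotes the traceless part of the projection orthogonal to $\n$. With $t=\n\cdot\e$ and $\phi_v(t)=(1-vt)\log(1-vt)$, we have $W_{v\e}=(D_AD_B-\frac12\gamma_{AB}D^2)\phi_v$. The change in the shear is thus a supertranslation.

We use real harmonics $Y_{\ell m}$, orthonormal with respect to $d\Omega/4\pi$, so that $\sum_mY_{\ell m}^2=2\ell+1$. For a measure $\mu$ on the sphere we write $\mu_{\ell m}=\int Y_{\ell m}\,d\mu$, and we put
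\[ \kappa_\ell=(\ell-1)\ell(\ell+1)(\ell+2)~,\qquad \ell\ge2~. \]
The Legendre polynomials satisfy $((1-t^2)^2P_\ell'')''=\kappa_\ell P_\ell$. Integrating by parts gives, for $\ell\geq2$,
\[ \kappa_\ell\int_{-1}^1\phi_1P_\ell\,dt=4~,\qquad
\kappa_\ell\int_{-1}^1\phi_vP_\ell\,dt=2\int_{-1}^1\frac{(1-v^2)^2}{(1-vt)^3}P_\ell\,dt\quad(v<1)~. \]
We therefore assign the measure $E\delta_{\e}$ to a massless particle, and the measure $E(1-v^2)^2(1-vt)^{-3}d\Omega/4\pi$ to a massive one. Both are positive and have total mass $E$.

Let $\mu$ be the sum of these measures over all particles. Then $\sum EW_{v\e}=\int W_{\e}\,d\mu(\e)$, and the potential $\sum E\phi_v$ has multipoles $2\mu_{\ell m}/\kappa_\ell$. The traceless Hessians of the $Y_{\ell m}$ are orthogonal, with squared norm $2\pi\kappa_\ell$ with respect to $d\Omega$. Hence
\begin{equation}\label{parseval}
\int d\Omega\,\Big|\int W_{\e}(\n)\,d\mu(\e)\Big|^2=8\pi\sum_{\ell\ge2,\,m}\frac{\mu_{\ell m}^2}{\kappa_\ell}~.
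\end{equation}

\subsection{Quantum picture}

We normalize one-graviton wave functions in the soft band by
\begin{equation}\label{norm}
\|X\|^2=\frac{G}{2\pi^2}\int_\lambda^\Lambda\omega\,d\omega\int d\Omega\;|X(\omega,\n)|^2~,
\end{equation}
and write $\ket X$ for the coherent state with amplitude $X$. Its mean graviton number is $\|X\|^2$. Weinberg's soft factor exponentiates \cite{weinberg,wsa}, so that a hard momentum eigenstate with energy measure $\mu$ is accompanied by the coherent state with amplitude
\[ X_\mu(\omega,\n)=\frac1\omega\int W_{\e}(\n)\,d\mu(\e)~. \]
A fixed incoming state adds a fixed displacement, which changes no entropy. We write $\mu=M\nu$. By \eqref{parseval}, the cloud occupies one oscillator $b_{\ell m}$ for each $\ell\ge2$ and each $m$, with real amplitude
\begin{equation}\label{amp}
X_{\ell m}=\frac{a\,\nu_{\ell m}}{\sqrt{\kappa_\ell}}~,\qquad a^2=\frac{4GM^2L}{\pi}=\frac{NL}{\pi^2}~.
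\end{equation}

We take the $H_\alpha$ in \eqref{state} to be orthonormal momentum eigenstates, with all other labels included in $\alpha$. Tracing them out leaves a mixture of coherent states with weights $|c_\alpha|^2$. We thus regard $X$ as a random vector, and define
\[ S[X]=-\operatorname{tr}\rho\log\rho~,\qquad\rho=\E\ket X\bra X~. \]
The soft entropy is $\Ss=S[X]$. It is the hard--soft entanglement entropy of \eqref{state}, and also the Holevo information of the ensemble of clouds. The \textit{capacity} $\mathcal C(N,L)$ is its supremum over all probability distributions on hard states of total energy at most $M$.

\section{Entropy of mixtures of coherent states}

We collect the properties of $S[X]$ that we will need. The standard facts about entropy used here can be found in \cite{holevo}. Let
\[ g(n)=(n+1)\log(n+1)-n\log n~,\qquad h(v)=g\Big(\frac{\sqrt{1+4v}-1}{2}\Big)~. \]
Both functions are increasing and concave. Using $1+\log y\le2y^{1/4}$ and $v=n(n+1)$, we have
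\begin{equation}\label{gh}
g(n)\le n\big(1+\log(1+1/n)\big)~,\qquad h(v)\le2v^{3/4}~.
\end{equation}

\begin{lemma}\label{calc}
The entropy $S[X]$ has the following properties.
\begin{enumerate}
\item[(a)] If $X$ has real components $X_i$ in a fixed orthonormal basis, then $S[X]\le\sum_ih(\E X_i^2)$. Equality holds for independent centered Gaussians.
\item[(b)] Let $X=\sum_iB_iX^{(i)}$, where the $B_i$ are fixed linear maps with $\sum_i\|B_i\|^2\le1$. Then $S[X]\le\sum_iS[X^{(i)}]$, however the $X^{(i)}$ are correlated.
\item[(c)] Let $J$ be a discrete random variable with Shannon entropy $H(J)$, and let $\hat X$ be a function of $J$. Then $S[X]\le H(J)+\sum_j\Pr(J=j)S[X|J=j]\le H(J)+S[X-\hat X]$.
\end{enumerate}
\end{lemma}

\pf (a) The two quadratures of mode $i$ have variances $\frac12+2\operatorname{Var}X_i$ and $\frac12$, and they are uncorrelated. The Gaussian state with these variances has entropy $h(\operatorname{Var}X_i)$. Gaussian states maximize the entropy at fixed covariance, so subadditivity gives the bound. For independent Gaussian components the state is the product of these Gaussian states.

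(b) The map $B=(B_i)$ is a contraction on the direct sum, so $x\mapsto(Bx,(1-B^\dagger B)^{1/2}x)$ is an isometry. Its second quantization, followed by a partial trace, is a channel which takes $\ket x$ to $\ket{Bx}$. The Holevo information cannot increase under a channel, and for an ensemble of pure states it equals the entropy. Hence $S[X]\le S[\oplus_iX^{(i)}]\le\sum_iS[X^{(i)}]$. In both (a) and (b), norm-convergent infinite sums follow by lower semicontinuity of the entropy.

(c) The first inequality is the usual bound on the entropy of a mixture. For fixed $J$, subtracting $\hat X$ is a unitary displacement. The second inequality then follows from concavity. \qed

In particular, (b) shows that $S[cX]$ increases with $|c|$, so that $\Ss$ increases with $L$.

\begin{lemma}\label{sum}
We have $\int_0^\infty h(s^{-2})\,ds=\pi^2/2$. For every $A>0$,
\[ \sum_{\ell\ge2}(2\ell+1)\,h(A/\kappa_\ell)\le\frac{\pi^2}{2}\sqrt A~. \]
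\end{lemma}

\pf Put $F(s)=h(s^{-2})$ and $s=2\sinh(\beta/2)$. Then $F=g(1/(e^\beta-1))$ and $F'(s)=-\beta/(s^2\cosh(\beta/2))$. Thus $F$ is decreasing and convex, and
\[ \int_0^\infty F\,ds=-\int_0^\infty sF'\,ds=\int_0^\infty\frac{\beta\,d\beta}{2\sinh(\beta/2)}=\frac{\pi^2}2~. \]
The intervals $[\ell^2-4,(\ell+1)^2-4]$ tile the half-line. They have length $2\ell+1$ and midpoint $\ell^2+\ell-\frac72\le\sqrt{\kappa_\ell}$. By monotonicity and convexity, the $\ell$-th term of the sum is at most the integral of $F(s/\sqrt A)$ over the $\ell$-th interval. \qed

\section{Soft hair state counting}

We can now state the main result.

\begin{theorem}\label{thm1}
For all $N,L>0$,
\begin{equation}
\tfrac1{25}(NL)^{1/3}-1\;\le\;\mathcal C(N,L)\;\le\;40\,(NL)^{1/3}~.
\end{equation}
The lower bound holds for an ensemble of states with finitely many massless particles, total energy exactly $M$ and zero total momentum.
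\end{theorem}

\subsection{Upper bound}

We prove a version for signed measures, which we will need again in section \ref{subl}. It gives the upper bound in Theorem \ref{thm1} because $80\pi^{-2/3}<40$.

\begin{proposition}\label{prop}
Let $\nu$ be a random signed measure on the sphere with total variation at most $1$, and let $X_{\ell m}=a\nu_{\ell m}/\sqrt{\kappa_\ell}$. Then $S[X]\le80\,a^{2/3}$.
\end{proposition}

In each octave of multipoles we will replace $\nu$ by a random set of points on a grid. We then pay separately for naming the points and for the error. The random replacement is an idea of Maurey \cite{pisier}, and the use of a decreasing number of points at finer scales is familiar from metric entropy estimates in the tradition of \cite{bs}. The grids are norming sets in the sense of \cite{jsw}.

\pf Put $k=a^{1/3}$. Since $\sum_m\nu_{\ell m}^2\le2\ell+1$, Lemma \ref{calc}(a), the concavity of $h$ and Lemma \ref{sum} give $S[X]\le\frac{\pi^2}2k^3$. This suffices for $k\le16$. For $k>16$ we set
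\[ k_j=2^jk~,\qquad r_j=2^{-j}k^2~,\qquad j=0,1,2,\dots \]
Octave $0$ consists of the multipoles $2\le\ell\le k_0$, and octave $j\ge1$ of those with $k_{j-1}<\ell\le k_j$.

\begin{enumerate}
\item \textbf{Grids.} Let $\Xi_j$ be a maximal set of points with mutual distances at least $1/k_j$. The open caps of radius $1/(2k_j)$ around them are disjoint, so $|\Xi_j|\le\sin^{-2}(1/(4k_j))\le17k_j^2$.

Let $f$ be a real combination of harmonics of degree at most $k_j$. On a great circle it is a trigonometric polynomial, and Bernstein's inequality gives $|f''|\le k_j^2\|f\|_\infty$. The gradient vanishes at a maximum of $|f|$, and some point of $\Xi_j$ lies within distance $1/k_j$ of this maximum. Hence $\max_{\Xi_j}|f|\ge\frac12\|f\|_\infty$. By the Hahn--Banach theorem there are real numbers $c_{j\xi}$ with
\[ \sum_{\xi\in\Xi_j}|c_{j\xi}|\le2~,\qquad\nu_{\ell m}=\sum_{\xi\in\Xi_j}c_{j\xi}Y_{\ell m}(\xi)\quad\text{for }\ell\le k_j~. \]
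We take the solution of least Euclidean norm, which depends measurably on $\nu$.

\item \textbf{The label.} Given $\nu$, draw independent Poisson variables $J^\pm_{j\xi}$ with means $r_j\max(\pm c_{j\xi},0)$, and let $J$ be the list of all of them. Almost surely only finitely many are non-zero, so $J$ is discrete.

A non-negative integer variable with mean $n$ has entropy at most $g(n)$. In octave $j$ there are at most $34k_j^2$ variables, with total mean at most $2r_j$. Concavity and \eqref{gh} give
\[ H(J)\le\sum_j2r_j\big(1+\log(1+17\cdot8^j)\big)\le4(1+\log18+\log8)\,k^2<24k^2~. \]

\item \textbf{The error.} For $\ell$ in octave $j$, put
\[ \hat\nu_{\ell m}=\frac1{r_j}\sum_{\xi\in\Xi_j}(J^+_{j\xi}-J^-_{j\xi})Y_{\ell m}(\xi)~,\qquad\hat X_{\ell m}=\frac{a\,\hat\nu_{\ell m}}{\sqrt{\kappa_\ell}}~. \]
Given $\nu$, the mean of $\hat\nu_{\ell m}$ is $\nu_{\ell m}$. The Poisson variances give $\sum_m\E(\hat\nu_{\ell m}-\nu_{\ell m})^2\le2(2\ell+1)/r_j$. By Lemma \ref{calc}(a), degree $\ell$ contributes at most $(2\ell+1)h(2k^6/(r_j\kappa_\ell))$ to $S[X-\hat X]$.

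By Lemma \ref{sum}, octave $0$ contributes at most $\pi^2k^2/\sqrt2<7k^2$. In the other octaves, $2^j<2\ell/k$ and $\kappa_\ell\ge\ell^4$, so the argument of $h$ is at most $4k^3/\ell^3$. By \eqref{gh} they contribute at most
\[ 2\cdot4^{3/4}k^{9/4}\sum_{\ell>k}(2\ell+1)\ell^{-9/4}\le2\cdot4^{3/4}\cdot\frac{33}{16}\cdot\frac{65}{16}\,k^2<48k^2~. \]
\end{enumerate}

Lemma \ref{calc}(c) now gives $S[X]\le(24+7+48)k^2<80a^{2/3}$. \qed

\subsection{Lower bound}

We store independent bits in disjoint caps, as in Assouad's method in statistics \cite{assouad}, and read them from the cloud by commuting measurements.

\pf Let $r=\lfloor(a/16)^{2/3}\rfloor$. If $r=0$ the claimed bound is negative, so we assume $r\ge1$. Put $\tau=1/(4r)$ and $\cos\theta=1-\tau$. Choose a maximal family of axes through the origin with mutual angles at least $2\theta$. The double caps of radius $2\theta$ around them cover the sphere, and each has normalized area $2\sin^2\theta\le1/r$. The family therefore contains at least $r$ axes $\e_1,\dots,\e_r$.

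Take independent fair bits $s_1,\dots,s_r$. For each $j$, emit two massless particles back to back, each with energy $M/(2r)$. They travel along $\pm\e_j$ if $s_j=1$, and along a fixed axis at angle $\theta$ from $\e_j$ if $s_j=0$. Define
\[ f_j(\n)=\tau^{-2}\max\big(|\n\cdot\e_j|-1+\tau,\,0\big)^2~. \]
Then $\int f_j\,d\nu=s_j/r$. The function $f_j$ is even, has a Lipschitz gradient, and is supported on a set of normalized area $\tau$. On this set, with $t=|\n\cdot\e_j|$,
\[ D^2f_j=\frac{2(1-t^2)}{\tau^2}-\frac{4t(t-1+\tau)}{\tau^2}~. \]
Both fractions lie in $[0,4/\tau]$, so $\int(D^2f_j)^2\,d\Omega/4\pi\le16/\tau$. Now consider the commuting observables
\[ O_j=\frac12\sum_{\ell\ge2,\,m}\sqrt{\kappa_\ell}\,(f_j)_{\ell m}\,(b_{\ell m}+b_{\ell m}^\dagger)~. \]
In the state $\ket X$, the outcome of $O_j$ is Gaussian with mean $a\,s_j/r-a\,(f_j)_{00}$. Since $\kappa_\ell\le\ell^2(\ell+1)^2$, its variance is at most $\frac14\cdot16/\tau=16r$. The two possible means are thus at least $a/(4r^{3/2})\ge4$ standard deviations apart, and a threshold test finds $s_j$ with error probability below $0.023$.

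The bits are independent, so their mutual information with the outcomes is at least the sum of the individual ones. By Fano's inequality each of these exceeds $\log2-0.11>0.58$. Holevo's bound gives $S[X]\ge0.58\,r$. Since $(a/16)^{2/3}>(NL)^{1/3}/13.7$, this completes the proof of Theorem \ref{thm1}. \qed

\subsection{Consequences for the information problem}

The Araki--Lieb inequality and Theorem \ref{thm1} give
\begin{equation}
S_{\mathrm{hard}+\mathrm{soft}}\ge S_{\mathrm{hard}}-40\,(NL)^{1/3}~.
\end{equation}
If the hard radiation has entropy at least $\delta N$, then the soft band can purify it only if
\begin{equation}
\lambda\le\Lambda\,\exp\big(-(\delta/40)^3N^2\big)~.
\end{equation}

\underline{Remarks}:
\begin{enumerate}
\item The distribution of the hard momenta is arbitrary. The bound thus allows for recoil, for non-thermal corrections, and for any correlations among the quanta. It is consistent with the orthogonality found in \cite{strom,ccns}, which is the limit $L\to\infty$ at fixed $N$.
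\item If we apply the proof only to the high octaves, we find that the multipoles $\ell>Rk$, with $R\geq1$, carry entropy $O(R^{-1/4}k^2)$. In this sense $\ell_{\max}\sim k\sim(NL)^{1/6}$, and the capacity is of order one per mode. The values $\ell_{\max}\sim\sqrt N$ and $S\sim N$ of \cite{lv} are reached precisely when $L\sim N^2$.
\item If the incoming state varies as well, so that different hair is implanted during collapse, then $\nu$ has total variation at most $2$. The upper bound only changes by a factor $2^{2/3}$.
\item For a solar mass, $N\approx10^{77}$. Any band between the Hubble and Planck frequencies has $L<150$, and hence $\Ss<3\times10^{28}$.
\item The exponent $1/3$ is optimal. We make no such claim for the constants $\frac1{25}$ and $40$.
\end{enumerate}

\section{The soft entropy of Hawking radiation}

The ensemble used for the lower bound was designed to carry information. We now compute $\Ss$ for the radiation of an evaporating black hole.

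\subsection{The evaporation model}

We use a stochastic cascade of the kind introduced by Page \cite{page} and used in \cite{flan2}. A \textit{burst} is a finite sum $\nu=\sum_i\epsilon_i\delta_{\n_i}$, where the $\epsilon_i>0$ are energies in units of the Hawking temperature. We write $x=\sum_i\epsilon_i$. We fix a rotation-invariant probability law for bursts with $0<\E x^4<\infty$, such that almost surely no two quanta of a burst are parallel or antiparallel. The spectrum and the correlations within a burst are otherwise arbitrary. We define
\[ \eta=\frac{\E\sum_i\epsilon_i^2}{\E\sum_i\epsilon_i}~. \]

At step $b$ the black hole has mass $M_b$, entropy $N_b=4\pi GM_b^2$ and temperature $T_b=(16\pi GN_b)^{-1/2}$, starting from $M_1=M$. We draw an independent burst. If $x>\sqrt{N_b}$, that is, if its energy exceeds the Planck scale $(16\pi G)^{-1/2}$, we replace it by the empty burst. Call the result $\nu_b$, with total mass $x_b$. The black hole emits the energy measure $T_b\nu_b$ and loses this energy, so that
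\begin{equation}\label{step}
N_{b+1}=N_b\Big(1-\frac{x_b}{2N_b}\Big)^2~.
\end{equation}
This continues until $N_b$ falls below a fixed constant, which is at least $1$. The remaining energy is then released in an arbitrary way, which may depend on all earlier emissions. The model conserves energy and neglects recoil.

\begin{theorem}\label{thm2}
In this model, if $L\to\infty$ and $L/N^2\to0$, then
\begin{equation}\label{hawk}
\Ss=\big(1+o(1)\big)\,\frac\pi4\sqrt{\eta\,L\,\log\frac N{\sqrt L}}~,
\end{equation}
uniformly in the choice of the final stage.
\end{theorem}

\subsection{Interlude: a central limit theorem}

A covariance only bounds the entropy from above. For the lower bound we need the memory to be close to Gaussian in a growing number of modes at once. We measure this by the distance $\mathcal W(U,V)=\inf(\E|U-V|^2)^{1/2}$, where the infimum is over couplings. The next lemma adapts the replacement argument of Zhai \cite{zhai} to unequal summands.

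\begin{lemma}\label{clt}
Let $\mathbb R^d$ be the direct sum of the spaces of real harmonics of finitely many distinct degrees $\ell\ge1$. Let $u_b\in\mathbb R^d$ be finitely many fixed vectors with $|u_b|\le\beta$, and let $R_b$ be independent uniform rotations. Let $C_b$ be the covariance of $R_bu_b$, and let $V$ be a centered Gaussian vector with covariance $\sum_bC_b$. Then, for $\sigma\ge2\beta$,
\[ \mathcal W\Big(\sum_bR_bu_b,\,V\Big)\le2\sigma\sqrt d+\frac{3\beta}{\sigma^2}\sum_b\|C_b\|_{HS}~. \]
\end{lemma}

\pf Let $Z$ be an independent standard Gaussian vector, with density $\varphi$. We first compare $\sigma Z+Ru$ with the Gaussian of covariance $\sigma^2+C$, for a single summand. On the block of degree $\ell$, of dimension $d_\ell=2\ell+1$, the matrix $C$ is the scalar $C_\ell=|u_\ell|^2/d_\ell$. Put $c_\ell=C_\ell/(\sigma^2+C_\ell)$ and $\vartheta=\beta^2/\sigma^2$, so that $\sum_\ell d_\ell c_\ell\le\vartheta\le\frac14$.

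After multiplication by $(\sigma^2+C)^{-1/2}$, the vector $\sigma Z+Ru$ has blocks $\sqrt{1-c_\ell}\,Z_\ell+Rw_\ell$ with $|w_\ell|^2=d_\ell c_\ell$. Let $p$ be its density. A Gaussian integral gives
\[ \int\frac{p^2}{\varphi}=\E\,e^{\zeta}\;\prod_\ell(1-c_\ell^2)^{-d_\ell/2}\exp\Big(-\frac{d_\ell c_\ell^2}{1-c_\ell^2}\Big)~,\qquad\zeta=\sum_\ell\frac{w_\ell\cdot Rw_\ell}{1-c_\ell^2}~. \]
Schur orthogonality gives $\E\zeta=0$ and $\E\zeta^2=q:=\sum_\ell d_\ell c_\ell^2/(1-c_\ell^2)^2$. Since $|\zeta|\le2\vartheta$, we have $\log\E e^\zeta\le\frac q2e^{2\vartheta}$. Since $-\log(1-c^2)\le c^2/(1-c^2)$, the logarithm of the product is at most $-\frac q2(1-\vartheta^2)$. The relative entropy therefore satisfies
\[ D(p\|\varphi)\le\log\int\frac{p^2}\varphi\le\frac q2\big(e^{2\vartheta}-1+\vartheta^2\big)\le\frac32\vartheta q~. \]
Talagrand's inequality \cite{tal} states that $\mathcal W(p,\varphi)^2\le2D(p\|\varphi)$. We have $q\le(16/15)^2\|C\|_{HS}^2/\sigma^4$, and undoing the rescaling multiplies $\mathcal W^2$ by at most $\frac54\sigma^2$. The distance for one summand is thus at most $3\beta\|C\|_{HS}/\sigma^2$.

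Adding the same independent vector to both arguments cannot increase $\mathcal W$. In the presence of $\sigma Z$ we may therefore replace the summands by Gaussians one at a time. Adding $\sigma Z$ at the start and removing it at the end costs at most $2\sigma\sqrt d$. \qed

\subsection{Proof of Theorem \ref{thm2}}

We put
\[ N_*=\sqrt L~,\qquad\Gamma=\log(N/N_*)~,\qquad A=\frac{\eta L\Gamma}{4\pi^2}~. \]
Both $N_*$ and $\Gamma$ tend to infinity, and the claim is that $S[X]\sim\frac{\pi^2}2\sqrt A$. Let $b_*$ be the first step with $N_b\le N_*$. It is finite almost surely. By \eqref{amp} we can write $X=X'+X''$, where
\[ X'_{\ell m}=\sqrt{\frac A{\kappa_\ell}}\;U_{\ell m}~,\qquad U_{\ell m}=\sum_{b<b_*}\frac{(\nu_b)_{\ell m}}{\sqrt{\eta\Gamma N_b}}~, \]
and $X''$ comes from all later emissions.

\begin{enumerate}
\item \textbf{The late emissions.} Their total energy is at most the mass of a black hole of entropy $N_*$. For each fixed $c$, Proposition \ref{prop} gives
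\begin{equation}\label{late}
S[cX'']\le40(c^2N_*L)^{1/3}=O(\sqrt L)=o(\sqrt A)~.
\end{equation}
This is all we need to know about the final stage.

\item \textbf{Sums along the cascade.} For a function $\psi$ of a burst with $0\le\psi\le x+x^2$, let $\Sigma[\psi]=\sum_{b<b_*}\psi(\nu_b)/N_b$. We claim that, uniformly in $\psi$,
\begin{equation}\label{lln}
\E\,\Big|\frac{\Sigma[\psi]}\Gamma-\frac{\E\psi}{\E x}\Big|\to0~.
\end{equation}
For $b<b_*$ we have $x_b/N_b\le N_*^{-1/2}$. By \eqref{step}, $\log(N_b/N_{b+1})=(1+o(1))x_b/N_b$. Summing gives $\Sigma[x]=(1+o(1))\Gamma$, with a deterministic bound on the error.

Given the past, $\psi(\nu_b)$ has mean $\E\psi+o(1)$ and bounded variance. With $Q=\sum_{b<b_*}1/N_b$, it follows that $\Sigma[\psi]$ equals $(\E\psi+o(1))Q$ plus a martingale with second moment $O(\E Q/N_*)$. Taking expectations term by term for $\psi=x$ gives $\E Q=O(\Gamma)$. The martingales are therefore $o(\Gamma)$ in mean, and eliminating $Q$ between $\Sigma[\psi]$ and $\Sigma[x]$ gives \eqref{lln}.

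\item \textbf{The upper bound.} The law of $U$ is unchanged if we apply an independent uniform rotation to each burst. We do so, and condition on the unrotated bursts, which fix $b_*$ and all $N_b$. Then $U$ is a sum of independent centered vectors. Its covariance on the block of degree $\ell$ is the scalar $\Sigma[H_\ell]/(\eta\Gamma)$, where
\[ H_\ell(\nu)=\frac1{2\ell+1}\sum_m\nu_{\ell m}^2=\sum_{i,j}\epsilon_i\epsilon_jP_\ell(\n_i\cdot\n_j)\in[0,x^2]~. \]
Since $P_\ell(t)\to0$ for $|t|<1$, dominated convergence gives $\E H_\ell\to\eta\,\E x$ as $\ell\to\infty$.

Fix $0<\varepsilon<\frac12$. By \eqref{lln}, $\E U_{\ell m}^2$ is bounded, and it is eventually at most $1+\varepsilon$ for all $\ell\ge\ell_0(\varepsilon)$. The degrees below $\ell_0$ contribute $O(\log A)$ to the entropy. Lemmas \ref{calc} and \ref{sum}, together with \eqref{late}, give
\[ S[X]\le S\Big[\frac{X'}{\sqrt{1-\varepsilon}}\Big]+S\Big[\frac{X''}{\sqrt\varepsilon}\Big]\le\frac{\pi^2}2\sqrt{\frac{1+\varepsilon}{1-\varepsilon}A}+o(\sqrt A)~. \]

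\item \textbf{Gaussian approximation.} Let $P$ be the projection onto the window $\varepsilon A^{1/4}\le\ell\le A^{1/4}/\varepsilon$, which contains $d=O(\sqrt A)$ modes. Let $Z$ be a standard Gaussian vector on the window. We claim that
\begin{equation}\label{close}
\mathcal W(PU,Z)^2=o(d)~.
\end{equation}
Fix $\bar x,\sigma>0$ and put $\delta=\E[x^2\,1_{x>\bar x}]/(\eta\,\E x)$. By \eqref{lln}, the bursts with $x_b>\bar x$ contribute to $PU$ a vector of mean square at most $(\delta+o(1))d$.

We apply Lemma \ref{clt} to the other bursts, with the same conditioning as before. For these bursts,
\[ |u_b|^2\le\frac{d\,\bar x^2}{\eta\Gamma N_*}=O(\Gamma^{-1/2})~,\qquad\sum_b\|C_b\|_{HS}\le\frac{\sqrt d\,\bar x\,\Sigma[x]}{\eta\Gamma}=O(\sqrt d)~. \]
Their sum is thus within $(2\sigma+o(1))\sqrt d$ of a Gaussian with block variances $v_\ell=\Sigma[H_\ell1_{x\le\bar x}]/(\eta\Gamma)$. By \eqref{lln}, $\E|v_\ell-1|\le\delta+o(1)$ uniformly in the window. We couple this Gaussian to $Z$ by rescaling each block, and use $(\sqrt v-1)^2\le|v-1|$. Averaging over the conditioning, we obtain
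\[ \mathcal W(PU,Z)\le\big(2\sqrt\delta+2\sigma+o(1)\big)\sqrt d~. \]
Letting $\bar x\to\infty$ and $\sigma\to0$ proves \eqref{close}.

\item \textbf{The lower bound.} Couple $Z$ to the cascade so that $\E|Z-PU|^2=o(d)$. Let $\Delta$ be multiplication by $\sqrt{A/\kappa_\ell}$ on the window, so that $\|\Delta\|\le\varepsilon^{-2}$. Then $\Delta Z=PX-PX''+\Delta(Z-PU)$. With $c^2=(1-2\varepsilon)/\varepsilon$, Lemma \ref{calc}(b) gives
\[ S\big[\sqrt{1-2\varepsilon}\,\Delta Z\big]\le S[X]+S[cX'']+S[c\Delta(Z-PU)]~. \]
The second term on the right is $o(\sqrt A)$ by \eqref{late}. By Lemma \ref{calc}(a) and concavity, the third is at most $d\,h(o(1))=o(\sqrt A)$. The left-hand side is given exactly by Lemma \ref{calc}(a), and is a Riemann sum in $s=\ell^2/\sqrt A$. Hence
\[ \liminf\frac{S[X]}{\sqrt A}\ge\int_{\varepsilon^2}^{\varepsilon^{-2}}h\Big(\frac{1-2\varepsilon}{s^2}\Big)ds~. \]
\end{enumerate}

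As $\varepsilon\to0$, the coefficients in steps 3 and 5 both tend to $\pi^2/2$. \qed

\underline{Remarks}:
\begin{enumerate}
\item In this model, as $N\to\infty$, we have $\Ss/N\to0$ if and only if $L/N^2\to0$. One direction is Theorem \ref{thm1}. For the other, Theorem \ref{thm2} implies that $\Ss$ exceeds half of its leading term when $L=\varepsilon N^2$, with $\varepsilon$ small and $N$ large. This is a positive multiple of $N$, and $\Ss$ increases with $L$.
\item For $L$ of order $\log N$, formula \eqref{hawk} is of order $\log N$, the size estimated in \cite{gz}. In general the mean graviton number is of order $L\Gamma$ for the part $X'$ of the cloud, and the entropy is of the order of its square root.
\item The flat spectrum of $U$, and the logarithmic accumulation of its variance, agree with the covariance found in \cite{ghosh}. The greybody computation reported there corresponds to $\eta\approx9.1$ for pure graviton emission. In the entropy, the logarithm is cut off at $N_*=\sqrt L$, well before the Planck scale. This is why the final stage drops out.
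\end{enumerate}

\section{Superrotations and subleading soft modes}\label{subl}

So far we have kept only the leading soft factor, which is appropriate when $1/\Lambda$ is large compared with the duration of the process. The next order is related to superrotations \cite{sub}. It depends on positions and helicities, and is used in \cite{strom} to distinguish states with equal momenta. We now include all orders, for statistical ensembles of classical sources in linearized gravity.

\subsection{Sources of finite duration}

We consider sources of the following kind.
\begin{enumerate}
\item There is a curve $\mathbf z(t)$, $0\le t\le T$, with $\mathbf z(0)=0$ and speed at most $1$. The \textit{tube} is the region $0\le t\le T$, $|\mathbf x-\mathbf z(t)|\le1/\Lambda$.
\item The stress tensor has a part $\Theta$ supported in the tube, with $\int|\Theta_{ij}|\,d^3x\le M$ for all $t,i,j$.
\item The rest of the source consists of finitely many free particles, moving on half-lines which begin or end at points $(t_p,\mathbf x_p)$ of the tube. The incoming energy and the outgoing energy are each at most $M$. A massless particle may have helicity $s_p$ with $|s_p|\le2E_p/\Lambda$. Massive particles are spinless.
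\end{enumerate}
All these data, including the curve, may be random. The emitted state is coherent. In the norm \eqref{norm}, and up to a constant phase, its amplitude is the $TT$ part of the Fourier transform of the stress tensor:
\begin{equation}\label{full}
X=\sum_p\pm\,e^{i\omega(t_p-\n\cdot\mathbf x_p)}\,\frac{E_p+i\omega s_p\star}{\omega}\,W_{\mathbf v_p}(\n)-i\int d^4x\;e^{i\omega(t-\n\cdot\mathbf x)}\,\Theta^{TT}~.
\end{equation}
The sign distinguishes outgoing from incoming particles. The duality operator $\star$ rotates one index by a right angle about $\n$, and is an isometry.

\begin{theorem}\label{thm3}
Let $K=1+\Lambda T$. There is an absolute constant $C$ such that every ensemble of such sources satisfies
\begin{equation}
S[X]\le C\big(N(L+K^2)\big)^{1/3}+CK\log^5(2+NK)~.
\end{equation}
\end{theorem}

\pf Below, $C$ denotes various absolute constants.
\begin{enumerate}
\item \textbf{Bands and slabs.} Put $\Lambda_j=2^{-j}\Lambda$, and let $j_*$ be the least $j\ge0$ with $\Lambda_jT<1$. We intersect the soft band with $(\Lambda_{j+1},\Lambda_j]$ for $j<j_*$, and with $(0,\Lambda_{j_*}]$. The resulting bands have logarithmic widths $L_j\le\log2$ for $j<j_*$, and $L_{j_*}\le L$. For band $j$ we cut the tube into $K_j=1+\lfloor\Lambda_jT\rfloor$ slabs $q\le\Lambda_jt<q+1$. Then $K_{j_*}=1$, and $K_j\le2^{1-j}K$ for $j<j_*$.

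\item \textbf{The label.} For each integer $0\le i\le\Lambda T$, round the components of $\mathbf z(i/\Lambda)$ down to multiples of $1/\Lambda$. Each rounded component changes by at most one step when $i$ increases by one, so there are at most $27^K$ rounded curves.

For each band and each slab, let $\bar E_q$ be the least multiple of $M/K_j$ which strictly exceeds the energy of the particles that begin or end in the slab. Then $\bar E_q\ge M/K_j$ and $\sum_q\bar E_q\le3M$, which leaves at most $8^{K_j}$ possibilities in band $j$. All these data form a label of entropy at most $CK$. By Lemma \ref{calc}(c) we may fix the label at this cost. By subadditivity we may then treat each band separately.

\item \textbf{Expansion.} In band $j$, let $x_q$ be the space-time point with time $q/\Lambda_j$ and with the rounded position of the curve at that time. For $x$ in slab $q$, the four components of $y=\Lambda_j(x-x_q)/3$ lie in $[-1,1]$. We expand
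\[ e^{i\omega(t-\n\cdot\mathbf x)}=\sum_{\gamma\in\mathbb N^4}c_\gamma\,y^\gamma B_{q\gamma}(\omega,\n)~,\qquad c_\gamma=\frac{3^{|\gamma|}}{\gamma!}~, \]
where the $B_{q\gamma}$ are fixed functions of modulus at most $1$ on the band. Then \eqref{full} becomes the norm-convergent sum
\[ X=\sum_{q,\gamma}c_\gamma B_{q\gamma}\Big(X_{\mu_{q\gamma}}+\frac{i\omega}\Lambda\star X_{\mu'_{q\gamma}}-i\,m_{q\gamma}^{TT}\Big)~. \]
Here $\mu_{q\gamma}$ is the sum of the energy measures of the particles of the slab, with weights $\pm y_p^\gamma$. The measure $\mu'_{q\gamma}$ is the same sum with $E_p$ replaced by $\Lambda s_p$. Both have total variation at most $2\bar E_q$. The real symmetric matrix $m_{q\gamma}$ is the integral of $y^\gamma\Theta_{ij}$ over the slab. Its entries are at most $M/\Lambda_j$ in modulus, so $\|m_{q\gamma}^{TT}\|^2\le CN$.

\item \textbf{Summation.} Give each of the three terms the weight $w_{q\gamma}=2^{-|\gamma|}\bar E_q/(144M)$. These weights add up to at most $1$. By Lemma \ref{calc}(b), the entropy of the band is at most the sum of the entropies of $X_{\mu_{q\gamma}}$, $X_{\mu'_{q\gamma}}$ and $m_{q\gamma}^{TT}$, each vector being multiplied by $c_\gamma/\sqrt{w_{q\gamma}}$. We have $c_\gamma^2/w_{q\gamma}\le C2^{-|\gamma|}M/\bar E_q$.

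By Proposition \ref{prop} and H\"older's inequality, the particle terms contribute at most
\[ C\sum_{q,\gamma}\big(2^{-|\gamma|}GM\bar E_qL_j\big)^{1/3}\le C\big(NL_jK_j^2\big)^{1/3}~. \]
Each $m^{TT}_{q\gamma}$ lies in a fixed real space of dimension at most $6$. We apply Lemma \ref{calc}(a), using \eqref{gh} for small arguments and $h(v)\le C\log(2+v)$ for large ones. These terms contribute at most
\[ 6K_j\sum_{n\ge0}(n+1)^3\,h\big(CNK2^{-n}\big)\le CK_j\log^5(2+NK)~. \]
\end{enumerate}
Summing over $j$ with the bounds of step 1 proves the theorem. \qed

\subsection{Consequences for evaporation}

For bounded $\Lambda T$ and $N,L\ge1$, the bound is again $O((NL)^{1/3})$. This order is attained by the ensemble of Theorem \ref{thm1}, emitted from the origin by the decay of a particle at rest. The subleading soft modes therefore do not change the cube-root law.

An evaporating black hole has $T=O(N/T_H)$, where $T_H$ is its initial temperature. For $\Lambda\ll T_H$ it is much smaller than the radius of the tube, and the curve $\mathbf z(t)$ allows for the wandering of its position emphasized in \cite{page,flan1}. If we describe the black hole at these wavelengths as a source of the above kind, Theorem \ref{thm3} gives $\Ss=o(N)$ whenever
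\[ L=o(N^2)\qquad\text{and}\qquad\Lambda=o\big(T_H/\log^5N\big)~. \]

The following table compares the counts.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & \textbf{Angular cutoff} & \textbf{Entropy}\\ \hline
One qubit per horizon mode \cite{lv} & $\sim\sqrt N$ (imposed) & $\sim N$\\
Soft cloud, best hard ensemble & $\sim(NL)^{1/6}$ & $\sim(NL)^{1/3}$\\
Soft cloud, Hawking cascade & $\sim\big(L\log\frac N{\sqrt L}\big)^{1/4}$ & $\frac\pi4\big(\eta L\log\frac N{\sqrt L}\big)^{1/2}$
\end{tabular}
\end{center}

\end{document}
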